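\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-holomorphic foliations by holomorphic curves]{Non-holomorphic foliations by holomorphic curves on compact complex surfaces}
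\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-singular real-analytic foliations of compact complex surfaces whose leaves are holomorphic curves, but which are not holomorphic on any open set. This answers a question of Panov. These surfaces are elliptic and non-K\"ahler. We also obtain projective examples of every finite order of differentiability: the product of a curve of genus $g\geqslant1$ and an elliptic curve carries such a foliation of class $C^{2g-1}$. In the opposite direction, every $C^2$ foliation by holomorphic curves on a Kodaira surface, a bielliptic surface or a Hopf surface $(\CC^2\setminus\{0\})/\lambda^{\ZZ}$ is holomorphic, and here $C^2$ cannot be replaced by $C^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All foliations in this paper are non-singular. Let $X$ be a complex surface and let $k\geqslant 1$. A \emph{foliation by holomorphic curves} of class $C^k$ on $X$ is a $C^k$ field of complex lines $T_{\cF}\subset T_X$ which is involutive as a field of real planes. It is \emph{holomorphic} if $T_{\cF}$ is a holomorphic subbundle. Locally the two notions are very different. For instance, if $\HH$ is the upper half-plane, then the curves
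\begin{equation}\label{eq-model}
\{(\tau,w)\in\HH\times\CC\;:\;w=p+q\tau\},\qquad (p,q)\in\RR^2,
\end{equation}
form a real-analytic foliation, and its slope $\Im w/\Im\tau$ is not holomorphic. Panov \cite{Pan} asked whether the difference survives on compact surfaces.

\begin{ques}\label{q-main}
Is there a compact complex surface with a $C^\infty$ foliation by holomorphic curves which is not a holomorphic foliation?
\end{ques}

Several global hypotheses are known to force holomorphicity. Ghys \cite{Ghy95} treated foliations with parabolic leaves, and Winkelmann \cite{Win04} treated foliations of compact surfaces by compact curves. On non-compact surfaces there are natural non-holomorphic examples, such as the foliation of $\PP^2(\CC)\setminus\PP^2(\RR)$ by halves of real lines (cf.~\cite{Win04}) and McMullen's foliations of Hilbert modular surfaces \cite{McM07}. The closest earlier work is that of Thom \cite{Tho21}, who studied foliations by holomorphic curves in a neighbourhood of a compact curve. Under a non-degeneracy hypothesis, he classified the real-analytic ones which are locally modelled on foliations by lines. To our knowledge, no example on a compact surface was known.

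Our examples live on principal bundles $\pi\colon X\to B$ over a compact Riemann surface $B$, with structure group an elliptic curve $E=\CC/\Lambda$. Such a bundle has a Chern class $c\in H^2(B,\Lambda)=\Lambda$, and $X$ is not K\"ahler if $c\neq0$. We call a foliation \emph{transversely conformal} if its real normal bundle has a continuous conformal structure invariant under the linear holonomy. A foliation without this property is not holomorphic for any complex structure on the underlying manifold. Our first result answers Question~\ref{q-main} affirmatively.

\begin{mainthm}\label{thm-A}
Let $X\to B$ be a principal $E$-bundle over a curve of genus $g\geqslant2$. Suppose that its Chern class is non-zero and orthogonal to some non-zero vector of $\Lambda$. Then, for infinitely many integers $d$, the surface $X$ carries a real-analytic foliation by holomorphic curves with exactly $d$ compact leaves which is holomorphic on no non-empty open set and is not transversely conformal.
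\end{mainthm}

The hypothesis holds for $X=P/2^{\ZZ}$, where $P$ is any principal $\CC^*$-bundle of non-zero degree over $B$. If $E$ has complex multiplication, it holds whenever $c\neq0$.

The simplest example is a compact quotient of an open part of \eqref{eq-model}; see Example~\ref{exa-simple}. It is transverse to the fibres of a non-trivial bundle. To change the Chern class, we let the leaves spiral towards finitely many fibres, as the holomorphic turbulent foliations of Ghys and Brunella do (\cite{Ghy96,Bru97}). In one direction the class can be changed without any loss of regularity. In the other direction we lose regularity along one fibre, by an amount which is controlled by the cone angle of a hyperbolic metric on $B$. This leads to projective examples.

\begin{mainthm}\label{thm-B}
Let $B$ be a smooth projective curve of genus $g\geqslant1$, let $p\in B$, and let $E$ be an elliptic curve. Then $B\times E$ carries a foliation by holomorphic curves of class $C^{2g-1}$, real-analytic outside $\{p\}\times E$, which is holomorphic on no non-empty open set and is not transversely conformal.
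\end{mainthm}

Thus no finite order of differentiability forces holomorphicity on all projective surfaces. When the base has small genus, however, two derivatives are enough. We write $N_{\cF}=T_X/T_{\cF}$.

\begin{mainthm}\label{thm-C}
Let $X\to B$ be a principal $E$-bundle over a curve of genus $g\leqslant1$, and let $\cF$ be a $C^2$ foliation by holomorphic curves on $X$. If $N_{\cF}$ has degree zero on the fibres, then $\cF$ is holomorphic. The condition on $N_{\cF}$ is automatic if $c\neq0$.
\end{mainthm}

In particular, the assumption $g\geqslant2$ in Theorem~\ref{thm-A} is necessary.

\begin{maincor}\label{cor-D}
Let $X$ be a Kodaira surface, a bielliptic surface, or a Hopf surface $(\CC^2\setminus\{0\})/\lambda^{\ZZ}$ with $\lambda\in\CC$, $|\lambda|>1$. Then every $C^2$ foliation by holomorphic curves on $X$ is holomorphic.
\end{maincor}

Both Theorem~\ref{thm-C} and Corollary~\ref{cor-D} fail in class $C^1$ (Example~\ref{exa-C1}). Our construction cannot give a $C^\infty$ example on a K\"ahler surface (Remark~\ref{rmk-limit}), and we leave the following refinement of Question~\ref{q-main} open.

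\begin{ques}
Is every $C^\infty$ foliation by holomorphic curves on a compact K\"ahler surface holomorphic?
\end{ques}

\section{Preliminary results}

Subscripts $z,\bar z,y,\bar y$ denote partial derivatives. We begin with two local facts. They are well known (cf.~\cite{DK88,Tho21}), and we include their short proofs.

\begin{lemma}\label{lem-burgers}
Let $\alpha$ be a $C^1$ function on an open subset of $\CC^2$ with coordinates $(z,y)$. The field of complex lines $dy=\alpha\,dz$ is involutive if and only if
\begin{equation}\label{eq-burgers}
\alpha_{\bar z}+\bar\alpha\,\alpha_{\bar y}=0.
\end{equation}
In that case it is holomorphic if and only if $\alpha_{\bar y}\equiv0$.
\end{lemma}

\begin{proof}
The complexified plane field is spanned by $V=\partial_z+\alpha\partial_y$ and $\bar V$. The bracket $[V,\bar V]=(V\bar\alpha)\partial_{\bar y}-(\bar V\alpha)\partial_y$ lies in their span if and only if $\bar V\alpha=0$, which is \eqref{eq-burgers}. The second assertion follows from \eqref{eq-burgers}.
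\end{proof}

We identify $\tau\in\HH$ with the conformal structure $|s_1+\tau s_2|$ on $\RR^2$. The hyperbolic distance between two conformal structures on a real plane does not depend on the choice of a basis.

\begin{lemma}\label{lem-tau}
Suppose that \eqref{eq-burgers} holds. Parametrize a small piece of a leaf by $z$, and trivialize the real normal bundle along it by the linear holonomy. Then the conformal structure induced by the complex structure of $\CC^2$ is given by a holomorphic function $\tau(z)\in\HH$, and along the leaf
\[
|\alpha_{\bar y}|=\frac{|\tau'|}{2\Im\tau}.
\]
In particular, $\log|\alpha_{\bar y}|$ is subharmonic or identically $-\infty$ along the leaf, and its Laplacian in $z$ equals $4|\alpha_{\bar y}|^2$ wherever $\alpha_{\bar y}\neq0$.
\end{lemma}

\begin{proof}
Write the nearby leaves as $y=\varphi(z,s_1,s_2)$, with $\varphi(z_0,s_1,s_2)=y_0+s_1+is_2$. The function $\varphi$ is $C^1$, and it is holomorphic in $z$. Hence the functions $v_j=\partial\varphi/\partial s_j(z,0,0)$ are holomorphic. They are linearly independent over $\RR$ at each point and form a holonomy-invariant frame of the normal bundle. So $\tau=v_2/v_1$. Differentiating $\varphi_z=\alpha(z,\varphi)$ in $s_j$ gives $v_j'=\alpha_yv_j+\alpha_{\bar y}\bar v_j$, and therefore
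\[
\tau'=\alpha_{\bar y}\,(\bar\tau-\tau)\,\bar v_1/v_1 .
\]
The last assertion holds because the metric $|d\tau|/(2\Im\tau)$ has curvature $-4$.
\end{proof}

Next we fix the notation for a principal $E$-bundle $\pi\colon X\to B$. Choose a good cover $(U_i)$ of $B$ and holomorphic trivializations, with fibre coordinates $y_i\in\CC/\Lambda$. Then $y_i=y_j+h_{ij}$ for holomorphic functions $h_{ij}=-h_{ji}\colon U_i\cap U_j\to\CC$. The cocycle
\[
\lambda_{ijk}=h_{ij}+h_{jk}+h_{ki}\in\Lambda
\]
represents the Chern class $c$.

\begin{lemma}\label{lem-fibre}
If $c\neq0$, then the class of a fibre vanishes in $H_2(X,\RR)$.
\end{lemma}

\begin{proof}
A smooth principal connection is a complex $1$-form $\eta$ on $X$ with $d\eta=\pi^*\omega$ and $\int_B\omega=\pm c$. So $\pi^*$ vanishes on $H^2(B,\CC)$. The class of a fibre is Poincar\'e dual to the pull-back of the class of a point.
\end{proof}

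The following maximum principle will be used twice.

\begin{lemma}\label{lem-max}
Let $\Sigma\subset B$ be finite, and let $\cF$ be a $C^1$ foliation by holomorphic curves on $X^\circ=\pi^{-1}(B\setminus\Sigma)$ which is transverse to the fibres. Then every bounded continuous function on $X^\circ$ which is subharmonic along the leaves attains its supremum.
\end{lemma}

\begin{proof}
Let $\mu(b)$ be the maximum of the function on $\pi^{-1}(b)$. It is continuous and bounded on $B\setminus\Sigma$. Since the fibres are compact, the leaves over a small disc are graphs of holomorphic sections. Thus $\mu$ is locally a supremum of subharmonic functions, and so it is subharmonic. Being bounded, it extends to a subharmonic function on $B$. Hence it is constant.
\end{proof}

We close this section with two classical results. A conformal metric $e^u|dz|$ is \emph{hyperbolic} if it has curvature $-1$, that is, if $4u_{z\bar z}=e^{2u}$. It has \emph{cone angle} $2\pi a$ at $z=0$ if $u-(a-1)\log|z|$ is continuous there. The existence statement below is in \cite{Hei62,Tro91}, and the normal form is in \cite{FSX}.

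\begin{thm}\label{thm-cone}
Let $B$ be a compact Riemann surface of genus $g$, let $\Sigma\subset B$ be finite, and let $(a_p)_{p\in\Sigma}$ be positive real numbers. There is a hyperbolic metric on $B\setminus\Sigma$ with cone angle $2\pi a_p$ at each $p\in\Sigma$ if and only if
\[
\sum_{p\in\Sigma}(a_p-1)<2g-2.
\]
Near a point of cone angle $2\pi a$, such a metric has the form
\begin{equation}\label{eq-cone}
\frac{2a|z|^{a-1}}{1-|z|^{2a}}\,|dz|
\end{equation}
in a suitable holomorphic coordinate centred at the point.
\end{thm}

\begin{thm}[{Similarity principle, \cite[Chapter III]{Vek62}}]\label{thm-sim}
Let $m$ be a $C^1$ function on an open subset of $\CC$ such that $|m_{\bar z}|\leqslant C|m|$ for a constant $C$. Then locally $m=e^hF$, where $h$ is continuous and $F$ is holomorphic. In particular, at a zero of $m$, either $m$ vanishes in a neighbourhood, or the zero is isolated and has positive index.
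\end{thm}

\section{Foliations attached to hyperbolic metrics}

In this section we attach a foliation to a hyperbolic metric and a twisted meromorphic $1$-form on $B$. The main results are Proposition~\ref{prop-construction} and Proposition~\ref{prop-extension}.

\begin{assumption}\label{ass}
We fix a principal $E$-bundle $\pi\colon X\to B$, and an identification $E=\CC/\Lambda$ such that
\[
\Lambda\subset\RR+2\pi i\ZZ\qquad\text{and}\qquad\Re c=0 .
\]
\end{assumption}

\begin{rmk}\label{rmk-coordinate}
Such an identification exists if $c$ is orthogonal to a non-zero vector $\lambda_1\in\Lambda$, and in particular if $c=0$. Indeed, we may take $\lambda_1$ primitive and complete it to a basis $(\lambda_1,\lambda_2)$. After multiplying the coordinate of $\CC$ by a constant, $\lambda_1$ is real and $\Im\lambda_2=2\pi$. Multiplying the coordinate further by an integer $k\neq0$ preserves Assumption~\ref{ass} and replaces $c$ by $kc$.
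\end{rmk}

The first condition says that $e^{-i\Im y}$ is a well-defined function on $E$. By the second, there are real constants $r_{ij}=-r_{ji}$ with $\Re\lambda_{ijk}=r_{ij}+r_{jk}+r_{ki}$. The functions
\[
g_{ij}=e^{h_{ij}-r_{ij}}
\]
therefore form a cocycle. It defines a holomorphic line bundle $L$ on $B$ with
\begin{equation}\label{eq-degree}
\deg L=\pm\frac{\Im c}{2\pi},
\end{equation}
where the sign depends only on conventions. A meromorphic section $\zeta$ of $K_B\otimes L$ is a collection of meromorphic $1$-forms $\zeta_i$ on $U_i$ with $\zeta_i=g_{ij}\zeta_j$.

\begin{defn}
A \emph{hyperbolic datum} consists of
\begin{itemize}
\item a finite set $\Sigma\subset B$;
\item a meromorphic section $\zeta$ of $K_B\otimes L$ without zeros or poles outside $\Sigma$;
\item a hyperbolic metric on $B\setminus\Sigma$ with a cone angle $2\pi a_p$ at each $p\in\Sigma$.
\end{itemize}
We write $n_p=\operatorname{ord}_p\zeta$ and $X^\circ=\pi^{-1}(B\setminus\Sigma)$.
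\end{defn}

Fix such a datum. Where the metric is $e^u|dz|$, we put $\|dz\|=e^{-u}$. Since $g_{ij}/|g_{ij}|=e^{i\Im h_{ij}}$, the local forms
\[
\Phi=e^{-i\Im y_j}\,\frac{\zeta_j}{\|\zeta_j\|}
\]
glue to a nowhere vanishing real-analytic $(1,0)$-form on $X^\circ$. For a local coordinate $z$ on $B$, write $\Phi=f\,dz$ and set
\begin{equation}\label{eq-theta}
\theta=2\,\frac{\partial\bar f}{\bar f}-\Phi ,
\end{equation}
where $\partial$ is taken on $X$. A change of $z$ multiplies $\bar f$ by an antiholomorphic function. So $\theta$ is a global $(1,0)$-form on $X^\circ$.

\begin{prop}\label{prop-construction}
The kernel of $\theta$ is a real-analytic foliation $\cF^\circ$ by holomorphic curves on $X^\circ$, transverse to the fibres. If it is written locally as $dy=\alpha\,dz$, then $\alpha_{\bar y}$ vanishes nowhere. In particular, $\cF^\circ$ is holomorphic on no non-empty open set.
\end{prop}

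\begin{proof}
Locally on $B\setminus\Sigma$, write $\zeta_j=e^{\kappa(z)}dz$ with $\kappa$ holomorphic, and use the fibre coordinate $y=y_j-\kappa(z)$. Then
\[
f=e^{u-i\Im y}=e^{u+(\bar y-y)/2},\qquad \theta=dy-\alpha\,dz,\qquad \alpha=f-2u_z .
\]
Hence $\alpha_{\bar y}=f/2\neq0$, and
\[
\alpha_{\bar z}+\bar\alpha\,\alpha_{\bar y}
=fu_{\bar z}-2u_{z\bar z}+(\bar f-2u_{\bar z})\frac f2
=\frac{e^{2u}}2-2u_{z\bar z}=0 .
\]
We conclude by Lemma~\ref{lem-burgers}.
\end{proof}

We now examine the fibres over $\Sigma$.

\begin{prop}\label{prop-extension}
Let $p\in\Sigma$, and suppose that $a_p\neq n_p+1$. Then $\cF^\circ$ extends across $\pi^{-1}(p)$ to a foliation by holomorphic curves which has this fibre as a leaf. Moreover:
\begin{enumerate}
\item[\rm(1)] the extension is of class $C^k$ for every integer $k<a_p+1$;
\item[\rm(2)] the extension is real-analytic if $a_p=1$ and $n_p=-2$.
\end{enumerate}
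\end{prop}

\begin{proof}
Put $a=a_p$ and $n=n_p$, and let $z$ be a coordinate as in \eqref{eq-cone}. Write $\zeta_j=z^ne^{\kappa(z)}dz$ with $\kappa$ holomorphic near $0$, and put $y=y_j-\kappa(z)$. With $t=|z|^a$ and $\phi=\arg z$, we have
\[
f=\frac{2a|z|^{a-1}}{1-t^2}\,e^{in\phi-i\Im y},
\qquad
2\,\frac{\partial\bar f}{\bar f}=dy+\Bigl(a-1-n+\frac{2at^2}{1-t^2}\Bigr)\frac{dz}{z}.
\]
Thus $z\theta=z\,dy+G\,dz$, where
\[
G=a-1-n+\frac{2a\bigl(t^2-t\,e^{i(n+1)\phi-i\Im y}\bigr)}{1-t^2}.
\]
As $a-1-n\neq0$, the function $G$ does not vanish for small $z$. So $\cF^\circ$ is given near the fibre by
\begin{equation}\label{eq-near}
dz+\frac zG\,dy=0 .
\end{equation}

Now $1/G$ is a smooth function of $(t,\phi,y)\in(-\varepsilon,\varepsilon)\times\RR/2\pi\ZZ\times E$ which is constant on $t=0$. Hence
\[
\frac zG=\frac{z}{a-1-n}+|z|^{a+1}\,\Psi(|z|^a,\phi,y)
\]
with $\Psi$ smooth. A derivative in $z$ or $\bar z$ of a function $|z|^b\,\Psi(|z|^a,\phi,y)$ has the same form with $b$ replaced by $b-1$, and a derivative in $y$ or $\bar y$ has the same form with the same $b$. So all derivatives of order $k<a+1$ of the last term tend to zero uniformly as $z\to0$. It follows that $z/G$, extended by zero, is of class $C^k$. This applies in particular to $k=1$. The extended line field \eqref{eq-near} is therefore involutive by continuity, and it is tangent to $\{z=0\}$. This proves the first assertion and (1).

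If $a=1$ and $n=-2$, then $t\,e^{i(n+1)\phi}=\bar z$, and \eqref{eq-near} becomes
\[
dz+\frac{z\,(1-|z|^2)}{2\,(1-\bar z\,e^{-i\Im y})}\,dy=0 .
\]
This is real-analytic, which proves (2).
\end{proof}

The extended foliation does not become holomorphic for any other complex structure.

\begin{prop}\label{prop-conformal}
Suppose that $\cF^\circ$ extends to a $C^1$ foliation $\cF$ on $X$. Then $\cF$ is not transversely conformal.
\end{prop}

\begin{proof}
Suppose that $\sigma$ is a continuous holonomy-invariant conformal structure on the normal bundle. Let $\delta(x)$ be the hyperbolic distance between $\sigma_x$ and the conformal structure of the complex line $N_{\cF,x}$. Then $\delta$ is continuous on $X$, hence bounded. By Lemma~\ref{lem-tau}, along a piece of a leaf in $X^\circ$ we have
\[
\delta=\operatorname{dist}_{\HH}(\tau(z),\sigma_0),
\]
where $\tau$ is holomorphic and $\sigma_0\in\HH$ is constant. The distance to a point is a subharmonic function on $\HH$, so $\delta$ is subharmonic along the leaves. By Lemma~\ref{lem-max}, it attains its supremum at a point of $X^\circ$. On the other hand, $\tau'$ does not vanish, by Lemma~\ref{lem-tau} and Proposition~\ref{prop-construction}. So $\tau$ is an open map, and $\delta$ has no local maximum along a leaf. This is a contradiction.
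\end{proof}

\section{Proofs of Theorem \ref*{thm-A} and Theorem \ref*{thm-B}}

It remains to choose suitable hyperbolic data. Recall that a line bundle of degree at least $2g$ on $B$ is base-point-free. By Bertini's theorem, its general section has only simple zeros, and these avoid any given point.

\begin{proof}[Proof of Theorem \ref{thm-A}]
By Remark~\ref{rmk-coordinate}, we can arrange Assumption~\ref{ass}. Since $c\neq0$, we have $\Im c\neq0$. Multiply the coordinate of $\CC$ by an even integer of large absolute value and suitable sign. By \eqref{eq-degree}, we obtain
\[
\deg(K_B\otimes L)=-2d\qquad\text{with}\qquad d\geqslant2g,
\]
and infinitely many values of $d$ occur in this way. Choose a line bundle $M$ of degree $d$ with $M^{2}\cong(K_B\otimes L)^{-1}$, and a section $s$ of $M$ with simple zeros. Let $\Sigma$ be the zero set of $s$ and put $\zeta=s^{-2}$. Together with the smooth hyperbolic metric of $B$, this is a hyperbolic datum with $a_p=1$ and $n_p=-2$ for all $p\in\Sigma$.

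By Propositions~\ref{prop-construction} and \ref{prop-extension}(2), we get a real-analytic foliation by holomorphic curves on $X$ which is holomorphic on no non-empty open set. It is not transversely conformal by Proposition~\ref{prop-conformal}. The $d$ fibres over $\Sigma$ are leaves. Any other compact leaf would be a compact Riemann surface with a non-constant holomorphic map to $B\setminus\Sigma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Here $c=0$, so we can arrange Assumption~\ref{ass} with $L$ trivial. Choose a line bundle $M$ with $M^2\cong K_B^{-1}$. For $l\gg0$, choose a section $s$ of $M(lp)$ whose zeros are simple and different from $p$. Let $D$ be its zero set and put $\Sigma=D\cup\{p\}$. Then $\zeta=s^{-2}$ is a meromorphic $1$-form with divisor $2lp-2D$.

Put $a_q=1$ for $q\in D$, and choose a real number $a_p$ with
\[
2g-2<a_p<2g-1 .
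\]
Then $a_p>0$ and $a_p-1<2g-2$. So Theorem~\ref{thm-cone} provides a hyperbolic metric with these cone angles. Consider the foliation of Proposition~\ref{prop-construction}. By Proposition~\ref{prop-extension}(2), it extends real-analytically across the fibres over $D$. Since $a_p$ is not an integer and $2g-1<a_p+1$, Proposition~\ref{prop-extension}(1) shows that it extends across $\{p\}\times E$ with class $C^{2g-1}$. The remaining assertions follow from Propositions~\ref{prop-construction} and \ref{prop-conformal}.
\end{proof}

\begin{exa}\label{exa-simple}
One example for Question~\ref{q-main} can be checked by hand. Let $\Gamma\subset\mathrm{SL}_2(\RR)$ be a torsion-free cocompact lattice. The group $\Gamma\times\ZZ$ acts freely, properly and cocompactly on $\HH\times\CC^*$ by
\[
(\gamma,k)\cdot(\tau,w)=\Bigl(\frac{\gamma_{11}\tau+\gamma_{12}}{\gamma_{21}\tau+\gamma_{22}},\ \frac{2^k\,w}{\gamma_{21}\tau+\gamma_{22}}\Bigr).
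\]
The quotient is one of the classical non-K\"ahler elliptic surfaces (cf.~\cite{Wal86}). The element $(\gamma,k)$ maps the curve $w=p+q\tau$ to the curve $w=p'+q'\tau$, where the real numbers $p',q'$ are determined by
\[
p'(\gamma_{21}\tau+\gamma_{22})+q'(\gamma_{11}\tau+\gamma_{12})=2^k(p+q\tau).
\]
Hence the curves \eqref{eq-model} with $(p,q)\neq(0,0)$ induce a real-analytic non-holomorphic foliation on the quotient.
\end{exa}

\begin{exa}\label{exa-C1}
Suppose that Assumption~\ref{ass} holds and that $g\leqslant1$. Take any non-zero meromorphic section $\zeta$ of $K_B\otimes L$, and a finite set $\Sigma$ of at least five points which contains its zeros and poles. By Theorem~\ref{thm-cone}, there is a hyperbolic metric with $a_p=1/2$ for all $p\in\Sigma$. Propositions~\ref{prop-construction} and \ref{prop-extension} give a non-holomorphic $C^1$ foliation by holomorphic curves on $X$. It is transverse to the general fibre, so its normal bundle has degree zero on the fibres.

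This applies to the Hopf surface $(\CC^2\setminus\{0\})/2^{\ZZ}$, and to the Kodaira surfaces $P/2^{\ZZ}$, where $P$ is a principal $\CC^*$-bundle of non-zero degree over an elliptic curve. In both cases $\Lambda=\ZZ\log2+2\pi i\ZZ$ and $c\in2\pi i\ZZ$.
\end{exa}

\begin{rmk}\label{rmk-limit}
If $c=0$, no hyperbolic datum gives a $C^\infty$ foliation on $X$. Indeed, in this case $\sum n_p=2g-2>\sum(a_p-1)$, so some point has $a-1-n<0$. At this point, the leading term of $z/G-z/(a-1-n)$ is a non-zero multiple of
\[
z^{(a+n+3)/2}\,\bar z^{(a-1-n)/2}\,e^{-i\Im y}.
\]
This term is homogeneous in $z$, but it is not a polynomial in $z$ and $\bar z$.
\end{rmk}

\section{Rigidity in genus at most one, Proofs of Theorem \ref*{thm-C} and Corollary \ref*{cor-D}}

In this section, $\pi\colon X\to B$ is an arbitrary principal $E$-bundle, and $\cF$ is a $C^2$ foliation by holomorphic curves such that $N_{\cF}$ has degree zero on the fibres. We denote by $Z\subset B$ the closed set of points whose fibre is a leaf.

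\subsection{The foliation near an invariant fibre}

Let $z$ be a local coordinate on $B$ and $y$ a fibre coordinate. Near a point where $\cF$ is tangent to the fibre, we can write it as $dz=m\,dy$ with $m$ of class $C^2$. Lemma~\ref{lem-burgers}, with the two coordinates exchanged, gives
\begin{equation}\label{eq-m}
m_{\bar y}+\bar m\,m_{\bar z}=0 .
\end{equation}
This allows us to count tangencies as one does for holomorphic foliations (cf.~\cite{Bru97}).

\begin{lemma}\label{lem-dichotomy}
The foliation $\cF$ is transverse to every fibre over $B\setminus Z$.
\end{lemma}

\begin{proof}
On a fibre, the vector field $\partial_y$ induces a section of $N_{\cF}$ which vanishes exactly at the points of tangency. Near such a point, the section equals $-m$ in the trivialization given by $dz-m\,dy$. By \eqref{eq-m}, we have $|m_{\bar y}|\leqslant C|m|$ there. Since the fibre is connected, Theorem~\ref{thm-sim} shows that either the section vanishes identically, or all its zeros are isolated and of positive index. In the second case it has no zeros, because the degree is zero.
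\end{proof}

The next estimate is the place where the second derivative is needed.

\begin{prop}\label{prop-estimate}
Let $z$ be a coordinate centred at a point of $Z$. Then there is a constant $C$ such that $|m_{\bar z}|\leqslant C|m|$ in a neighbourhood of the fibre $\{z=0\}$.
\end{prop}

\begin{proof}
For a small disc $U$, the function $m$ is defined on all of $U\times E$, and it vanishes on $\{0\}\times E$. Put $\nu=m_{\bar z}$. Differentiating \eqref{eq-m} in $z$ and in $\bar z$, we get
\begin{align}
(m_z)_{\bar y}+|\nu|^2+\bar m\,\nu_z&=0,\label{eq-dz}\\
\nu_{\bar y}+\overline{m_z}\,\nu+\bar m\,\nu_{\bar z}&=0.\label{eq-dzbar}
\end{align}
Integrating \eqref{eq-dz} over a fibre above a point of $Z\cap U$ shows that $\nu$ vanishes on this fibre. Then \eqref{eq-dz} shows that $m_z$ is holomorphic on the fibre, hence constant. Let $b$ be the value of $m_z$ on $\{0\}\times E$.

If $b\neq0$, then $|m|\geqslant|b|\,|z|/2$ and $|\nu|\leqslant C|z|$ for small $z$, and we are done.

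Assume that $b=0$. On the fibres over $Z$ both sides of the desired inequality vanish. So we consider a fibre over a point $z\notin Z$, on which $m$ has no zero by Lemma~\ref{lem-dichotomy}. We write $\|\cdot\|$ for the maximum norm and $\langle\cdot\rangle$ for the mean value on this fibre. The symbol $o(1)$ denotes a quantity tending to zero with $z$, uniformly in $y$. In particular, $\|\nu\|=o(1)$ and $\|m_z\|=o(1)$. The Green kernel of $\partial/\partial\bar y$ on $E$ is integrable, so every $C^1$ function $h$ on $E$ satisfies
\begin{equation}\label{eq-green}
\|h-\langle h\rangle\|\leqslant C\,\|h_{\bar y}\| .
\end{equation}

\medskip\noindent
\emph{Step 1. On the fibre, $m=m_0\,(1+o(1))$ for a number $m_0=m_0(z)\neq0$.}

\medskip
Write $m=e^{\ell+h}$, where $h$ is a function on $E$ and $\ell\colon\CC\to i\RR$ is $\RR$-linear with $\ell(\Lambda)\subset2\pi i\ZZ$. By \eqref{eq-m},
\[
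|\ell_{\bar y}+h_{\bar y}|=|\nu|=o(1).
\]
Taking the mean value gives $\ell_{\bar y}=o(1)$. The possible maps $\ell$ form a lattice, and an $i\RR$-valued linear map is determined by its $\bar y$-derivative. So $\ell=0$ for small $z$. Then $\|h-\langle h\rangle\|=o(1)$ by \eqref{eq-green}, and we take $m_0=e^{\langle h\rangle}$.

\medskip\noindent
\emph{Step 2. We have $\|\nu\|\leqslant C|m_0|$ for small $z$.}

\medskip
The function $\nu_{\bar z}$ is bounded, since $m$ is of class $C^2$. So \eqref{eq-dzbar} and \eqref{eq-green} give
\[
\|\nu-\langle\nu\rangle\|\leqslant o(1)\,\|\nu\|+C|m_0| .
\]
On the other hand, $\bar m\,\nu/m^2=(1/m)_{\bar y}$ has mean value zero. By Step 1, this implies $|\langle\nu\rangle|\leqslant o(1)\,\|\nu\|$. Adding the two estimates proves Step 2.

\medskip
The two steps together give $|\nu|\leqslant C|m|$ for small $z$.
\end{proof}

\subsection{Proofs of Theorem \ref*{thm-C} and Corollary \ref*{cor-D}}

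\begin{proof}[Proof of Theorem \ref{thm-C}]
The last assertion follows from Lemma~\ref{lem-fibre}. For the first, apply Theorem~\ref{thm-sim} to the function $z\mapsto m(z,y)$ near a point of $Z$, with $y$ fixed. This is allowed by Proposition~\ref{prop-estimate}. The zero set of this function is $Z$, by Lemma~\ref{lem-dichotomy}. So every point of $Z$ is either isolated or interior, and hence $Z=B$ or $Z$ is finite. If $Z=B$, then $\cF$ is the fibration $\pi$, which is holomorphic. We may thus assume that $Z$ is finite.

Over $B\setminus Z$, write the foliation locally as $dy=\alpha\,dz$. The expression $|\alpha_{\bar y}|\,|dz|$ does not depend on the choice of $z$ or of the local trivialization. Since $g\leqslant1$, there is a smooth conformal metric $\rho\,|dz|$ on $B$ of non-negative curvature; in other words, $-\log\rho$ is subharmonic. Consider the continuous function
\[
w=|\alpha_{\bar y}|/\rho
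\]
on $\pi^{-1}(B\setminus Z)$. It is subharmonic along the leaves by Lemma~\ref{lem-tau}. Near a fibre over $Z$ we have $\alpha=1/m$, and \eqref{eq-m} gives $|\alpha_{\bar y}|=|m_{\bar z}|/|m|$. So $w$ is bounded by Proposition~\ref{prop-estimate}.

By Lemma~\ref{lem-max}, the function $w$ attains its supremum at some point. Suppose that this supremum is positive. Then, by Lemma~\ref{lem-tau}, the Laplacian of $\log w$ along the leaf through that point is at least $4|\alpha_{\bar y}|^2>0$. This is impossible at a maximum. Hence $\alpha_{\bar y}\equiv0$, and $\cF$ is holomorphic over $B\setminus Z$ by Lemma~\ref{lem-burgers}. Since $T_{\cF}$ is continuous, it is holomorphic on $X$ by Riemann's extension theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-D}]
Holomorphicity can be checked on a finite \'etale cover. We use the description of these surfaces in \cite[Chapter V]{BHPV}. A Kodaira surface has a finite \'etale cover which is a principal elliptic bundle with $c\neq0$ over an elliptic curve. The Hopf surface in the statement is a principal elliptic bundle with $c\neq0$ over $\PP^1$. Theorem~\ref{thm-C} applies in both cases.

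Let $X$ be bielliptic. There is a finite \'etale cover $E_1\times E_2\to X$ such that the pull-back of $H^2(X,\RR)$ is spanned by the classes $F_1,F_2$ of the fibres of the two projections. The real Chern classes of $X$ vanish. Hence $c_1(T_{\cF})=-c_1(N_{\cF})$ in real cohomology, and
\[
c_1(N_{\cF})^2=-c_1(T_{\cF})\cdot c_1(N_{\cF})=-c_2(X)=0 .
\]
The pull-back $x_1F_1+x_2F_2$ of $c_1(N_{\cF})$ therefore satisfies $x_1x_2=0$. So it has degree zero on the fibres of one of the two projections, and Theorem~\ref{thm-C} applies to that projection.
\end{proof}

\end{document}
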